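\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,stmaryrd,bbm,geometry,hyperref}
\usepackage[english]{babel}

\newcommand{\cco}{\llbracket}
\newcommand{\ccf}{\rrbracket}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbbm 1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}

\title{A short proof of the uniform convergence of the Fleming-Viot process
in a hard killing metastable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Journel and Monmarch\'e proved that the Fleming-Viot process of a
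low-temperature diffusion, killed at the boundary of a metastable domain,
reaches equilibrium at a rate that does not depend on the number of particles.
We give a short proof of this theorem, by a coupling argument which requires no
bound on the number of deaths. Their hypothesis on the stochastic flow is
replaced by a consequence of it that involves a single trajectory. The same
estimates also give their uniform in time propagation of chaos.
\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded domain, $U:\R^d\to\R_+$ a potential and
$\varepsilon>0$ a small temperature. Consider the diffusion
\begin{equation}\label{sde}
\dd X_t=-\na U(X_t)\dd t+\sqrt{2\varepsilon}\,\dd B_t ,
\end{equation}
killed at the time $\tau=\inf\{t\geqslant0,\ X_t\notin D\}$. Conditionally on
survival, its law converges to a quasi-stationary distribution (QSD)
$\nu_\infty$, see \cite{LLLP}. The Fleming-Viot (FV) process approximates this
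conditional law with $N\geqslant2$ particles. They follow \eqref{sde}
independently, except that a particle which hits $\partial D$ jumps onto one of
the others, picked at random. The approximation is the empirical measure, where
$\pi^N(\x)=\frac1N\sum_{i=1}^N\delta_{x_i}$ for $\x\in D^N$.

When $D$ is metastable, Journel and Monmarch\'e \cite{JM} showed that the FV
process forgets its initial condition at an exponential rate independent of
$N$. They deduced that the approximation error is small uniformly in time. The
purpose of this note is to prove both results more simply.

As in \cite{JM}, we couple two FV processes over a time window which is longer
than the mixing time and shorter than the exit time. The obstacle is that two
particles which agree are separated when they die and jump onto a pair which
disagrees, and a particle may die many times. We do not estimate how many.
Instead, at each death, we compare the probability of being contaminated in
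this way with the probability that this death is the particle's last one in the
window. If a fraction $\theta$ of the pairs disagree, the first probability is
at most a constant times $\theta$ times the second. Since a particle has at
most one last death, summing this comparison bounds the spread of
disagreements.

The results are stated in Section~\ref{main} and compared with the literature
in Section~\ref{related}. Section~\ref{prelim} contains three lemmas, from
which the theorems are deduced in Section~\ref{proofs}. In
Section~\ref{assump} we check that the hypotheses of \cite{JM} imply ours.

\subsection{Main results}\label{main}

The critical height of $U$ in $D$ is
\[
c^*=\sup_{x,y\in D}\ \inf_{\xi}\Big\{\max_{0\leqslant s\leqslant1}U(\xi(s))-U(x)-U(y)\Big\},
\]
where $\xi$ ranges over the continuous paths from $x$ to $y$ in $D$. Our first
assumption is that of \cite{JM}.

\begin{assu}\label{A1}
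The set $D$ is open, bounded and connected, with a $\mathcal C^2$ boundary and
outward normal $n$. The potential $U$ is smooth near $\overline D$, with
$\min_DU=0$ and $\min_{\partial D}U>c^*$. Finally, $n\cdot\na U>0$ on
$\partial D$.
\end{assu}

\begin{assu}\label{A2}
There exists $a>c^*$ such that, with $t_\varepsilon=e^{a/\varepsilon}$, for
every compact $K\subset D$,
\[
\sup_{x\in K}\PP_x(\tau\leqslant t_\varepsilon)\underset{\varepsilon\to0}{\longrightarrow}0 .
\]
\end{assu}

Assumption~2 of \cite{JM} requires that trajectories driven by a common
Brownian motion survive simultaneously. It implies Assumption~\ref{A2} with the
same $a$ (Lemma~\ref{flow}).

We construct the FV process $\X=(X^1,\dots,X^N)$ from independent Brownian
motions $(B^{i,n})_{n\geqslant0}$ and labels $(J^{i,n})_{n\geqslant1}$, for
$i\in\cco1,N\ccf=\{1,\dots,N\}$, where $J^{i,n}$ is uniform on
$\cco1,N\ccf\setminus\{i\}$. During its \emph{initial life}, particle $i$ solves
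\eqref{sde} driven by $B^{i,0}$. At its $n$-th \emph{death}, that is, its
$n$-th hit of $\partial D$, it jumps to the position of particle $J^{i,n}$ and
starts a new life driven by $B^{i,n}$. By the strong Markov property, using a
single Brownian motion per particle would give the same law. Almost surely,
deaths are not simultaneous and do not accumulate \cite[Theorem~2.1]{V11}.

Let $(P^N_t)_{t\geqslant0}$ be the semi-group of $\X$. We write $\mu^k$ for the
law of the first $k$ coordinates under $\mu$, and
$\|\mu\|_{TV}=\sup_{|f|\leqslant1}|\mu(f)|$. The next two statements are
Theorems~1 and~2 of \cite{JM}, with explicit constants in the first one.

\begin{thm}\label{thm1}
Under Assumptions~\ref{A1} and~\ref{A2}, there is $\varepsilon_0>0$ such that,
for all $\varepsilon\in(0,\varepsilon_0]$, $N\geqslant2$ and $t\geqslant0$:
\begin{enumerate}
\item For all probability measures $\mu,\nu$ on $D^N$,
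\[
\|\mu P^N_t-\nu P^N_t\|_{TV}\leqslant60\,N\,2^{-t/t_\varepsilon}.
\]
\item The FV process has exactly one invariant probability measure, and this
measure is exchangeable.
\item If $\mu$ and $\nu$ are exchangeable and $k\in\cco1,N\ccf$, then
\[
\|(\mu P^N_t)^k-(\nu P^N_t)^k\|_{TV}\leqslant60\,k\,2^{-t/t_\varepsilon}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Under Assumptions~\ref{A1} and~\ref{A2}, let $\varepsilon\in(0,\varepsilon_0]$
and let $K\subset D$ be compact. There are $C_\varepsilon,\eta_\varepsilon>0$
such that, for all $N\geqslant2$, all bounded measurable $f:D\to\R_+$ and all
probability measures $\mu_0$ on $D$ with $\mu_0(K)\geqslant1/2$, the FV process
started from $\mu_0^{\otimes N}$ satisfies
\[
\sup_{t\geqslant0}\E\left|\pi^N(\X_t)(f)-\E_{\pi^N(\X_0)}\big(f(X_t)\mid\tau>t\big)\right|
\leqslant\frac{C_\varepsilon\|f\|_\infty}{N^{\eta_\varepsilon}} .
\]
\end{thm}

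The proof gives $\eta_\varepsilon=\frac12(1-\lambda_0/\lambda_1)$, where
$\lambda_0<\lambda_1$ are the first two Dirichlet eigenvalues defined in
Section~\ref{mixing}.

Once the process is defined, the proof of Theorem~\ref{thm1} uses only textbook
facts on diffusions and elliptic operators. Theorem~\ref{thm2} also uses the
finite time estimate of Villemonais \cite{V14}, as it does in \cite{JM}.

\subsection{Related works}\label{related}

The FV process with hard killing was studied by Burdzy, Ho{\l}yst and March
\cite{BHM} for the Brownian motion. Its exponential ergodicity at fixed $N$, for
diffusions with a drift, is proven in \cite{V11}. Rates independent of $N$ were
obtained by coupling in \cite{CT} for discrete spaces (see also \cite{FM}) and
in \cite{JMsoft} for soft killing. For discrete-time particle filters under a
strong mixing condition, see \cite{KLSV}.

To our knowledge, the only earlier proof of Theorem~\ref{thm1} is that of
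\cite{JM}, and we keep its outline. The following ideas come from there:
\begin{itemize}
\item coupling the particles in pairs over windows of length $t_\varepsilon$,
with common labels, and following a growing set of decoupled indices;
\item using a Lyapunov function that is maximal on $\partial D$;
\item weighting the Hamming distance, in the manner of \cite{HM}, by individual
terms and by one global term;
\item noticing that a rebirth on a well-placed particle is likely to be the
last one.
\end{itemize}
A two-colour bookkeeping of coupled FV particles also appears in
\cite[Section~7]{TN}.

The main simplification is Lemma~\ref{contamination}. It replaces Lemmas~10
and~11 of \cite{JM}, which bound an exponential moment of the total number of
deaths, and second moments of the number of deaths of each particle and of the
number of decoupled pairs. These bounds are the reason for the hypothesis on
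the stochastic flow. Next, the single inequality of Lemma~\ref{product}
replaces both the Lyapunov estimate and the comparison with Ornstein-Uhlenbeck
processes (Lemmas~7 and~9 of \cite{JM}). Finally, we work directly with the
killed semi-group, so that no extension of $U$ to a torus is needed. The
eigenvalue bound in Lemma~\ref{mix} is a Dirichlet version of the bound of
Holley, Kusuoka and Stroock \cite{HKS}, and is proven by their path method.

Our proof of Theorem~\ref{thm2} is the classical restarting argument, as in
\cite{DG}, and does not rely on Theorem~\ref{thm1}. Better rates in $N$ are now
available, see \cite{CHV} for an $L^2$ bound of order $N^{-1/2}$ for Brownian
motions with drift, and \cite{CCJS} for a weak error of order $N^{-1}$ for the
Brownian motion. These results concern the empirical measure, and not the
relaxation of the law of the $N$ particles.

\section{Preliminary results}\label{prelim}

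Assumptions~\ref{A1} and~\ref{A2} are in force in Sections~\ref{prelim}
and~\ref{proofs}. We take $\varepsilon\leqslant1$ and set
\[
T=t_\varepsilon,\qquad\delta=\frac1{72},\qquad
u_t(x)=\PP_x(\tau\leqslant T-t),\qquad u=u_0 .
\]
Since $a>c^*\geqslant0$, we have $T\geqslant1$, and $T\to\infty$ as
$\varepsilon\to0$. Recall that $\tau$ has no atom under $\PP_x$ for $x\in D$,
and that $(t,x)\mapsto u_t(x)$ is continuous on $[0,T]\times\overline D$ away
from $\{T\}\times\partial D$, with $u_t=1$ on $\partial D$.

\subsection{Mixing of the killed diffusion}\label{mixing}

Let $Q_tf(x)=\E_x(f(X_t)\one_{\tau>t})$,
$\mathcal L=\varepsilon\Delta-\na U\cdot\na$ and
$m(\dd x)=e^{-U(x)/\varepsilon}\one_D(x)\dd x$. The semi-group $Q_t$ is
self-adjoint on $L^2(m)$, with Dirichlet form $\varepsilon\int|\na f|^2\dd m$ on
$H^1_0(D)$. The Dirichlet eigenvalues of $-\mathcal L$ are
$0<\lambda_0<\lambda_1\leqslant\cdots$. The first eigenfunction $h$ is bounded,
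continuous and positive on $D$, and $\nu_\infty=hm/m(h)$.

\begin{lem}\label{mix}
There is $C>0$, independent of $\varepsilon$, such that for all $t\geqslant1$,
\begin{equation}\label{eq:mix}
\sup_{x\in D}\|\delta_xQ_t-Q_t1(x)\,\nu_\infty\|_{TV}\leqslant e^{C/\varepsilon-\lambda_1(t-1)} .
\end{equation}
For $t=T$, the right-hand side vanishes as $\varepsilon\to0$.
\end{lem}

\begin{proof}
The constant $C$ may change from line to line. Let $Z=x+\sqrt{2\varepsilon}B$.
By the formulas of Girsanov and It\^o, on paths that stay in $D$ up to time $1$,
the density of the law of $X$ with respect to that of $Z$ is
\[
\exp\left(\frac{U(x)-U(Z_1)}{2\varepsilon}
+\int_0^1\Big(\frac{\Delta U}2-\frac{|\na U|^2}{4\varepsilon}\Big)(Z_s)\dd s\right)
\leqslant e^{C/\varepsilon}.
\]
Hence $Q_1(x,\dd y)\leqslant e^{C/\varepsilon}\dd y$, and so
$\|Q_1g\|_\infty\leqslant e^{C/\varepsilon}\|g\|_{L^2(m)}$ for all $g$. If
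$|f|\leqslant1$, then $g=f-\nu_\infty(f)$ is orthogonal to $h$ in $L^2(m)$, so
that $\|Q_{t-1}g\|_{L^2(m)}\leqslant2|D|^{1/2}e^{-\lambda_1(t-1)}$. Applying
$Q_1$ gives \eqref{eq:mix}.

It remains to bound $\lambda_1$ from below. Fix $\theta>0$ with $c^*+3\theta<a$.
Cover $\overline D$ by finitely many open balls $O_k$ that meet $D$, on each of
which $U$ oscillates by at most $\theta$. We may assume that $O_1$ contains a
point $z\in D$ with $U(z)=0$. For each $k$, join some $x_k\in O_k\cap D$ to $z$
by a path in $D$ on which $U\leqslant U(x_k)+c^*+\theta$. The union $G_k$ of the
balls that meet this path is connected, contains $O_1$ and $O_k$, and satisfies
\[
\sup_{G_k}U\leqslant\inf_{O_k}U+c^*+3\theta .
\]
Let $f\in H^1_0(D)$, extended by zero, be such that $\int_{O_1}f\,\dd x=0$. The
Poincar\'e inequality for balls, chained along their overlaps, gives
$\int_{G_k}f^2\dd x\leqslant C\int_{G_k}|\na f|^2\dd x$. Therefore
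\[
\int f^2\dd m\leqslant\sum_k\int_{O_k}f^2\dd m
\leqslant Ce^{(c^*+3\theta)/\varepsilon}\int|\na f|^2\dd m .
\]
These functions $f$ form a subspace of codimension one, so the min-max
principle yields $\lambda_1\geqslant\varepsilon e^{-(c^*+3\theta)/\varepsilon}/C$.
Thus $\lambda_1(T-1)$ grows exponentially in $1/\varepsilon$.
\end{proof}

\subsection{Particles near the boundary}

Whatever the initial condition, at time $T$ the particles are unlikely to be in
danger, and this holds jointly as if they were independent.

\begin{lem}\label{product}
There is $\gamma_\varepsilon$, vanishing as $\varepsilon\to0$, such that for all
$N\geqslant2$, $\x\in D^N$, $I\subset\cco1,N\ccf$ and $t\geqslant T$,
\[
\E_\x\Big(\prod_{i\in I}u(X^i_t)\Big)\leqslant\gamma_\varepsilon^{|I|}.
\]
\end{lem}

\begin{proof}
By the Markov property, it is enough to treat $t=T$. Let
$\rho=\mathrm{dist}(\cdot,\partial D)$. This function is $\mathcal C^2$ in
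$\overline D$ near $\partial D$ \cite[Lemma~14.16]{GT}, with $\na\rho=-n$ on
$\partial D$. So there are $q,\kappa>0$ such that, on $\{\rho<2q\}$, $\rho$ is
$\mathcal C^2$ and $\na U\cdot\na\rho\leqslant-\kappa$. The function
$V=(1-\rho/q)_+^3$ is $\mathcal C^2$ on $\overline D$, takes its maximal value
$1$ on $\partial D$, and satisfies
\[
\mathcal LV\leqslant-\omega(V-\beta),\qquad\text{where }\ \omega=3\kappa/q,\quad
\beta=\varepsilon\|\Delta V\|_\infty/\omega .
\]
Let $\alpha=\sup\{u(x),\ \rho(x)\geqslant q/2\}$, which vanishes with
$\varepsilon$ by Assumption~\ref{A2}. For $s\in[0,T]$, set
\[
w(s,x)=\alpha+8\beta+8e^{-\omega(T-s)}\big(V(x)-\beta\big)\geqslant0 .
\]
Then $(\partial_s+\mathcal L)w\leqslant0$, each $w(s,\cdot)$ is maximal on
$\partial D$, and
\[
w(T,\cdot)=\alpha+8V\geqslant u,\qquad
w(0,\cdot)\leqslant\gamma_\varepsilon:=\alpha+8\beta+8e^{-\omega T}.
\]
Consider $\prod_{i\in I}w(s,X^i_s)$. Between deaths, the particles are driven
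by independent Brownian motions, so by It\^o's formula this product has a
non-positive drift and a martingale part with bounded integrand. At a death it
cannot increase, since the jump starts from $\partial D$. It is therefore a
supermartingale, and comparing the times $0$ and $T$ concludes.
\end{proof}

We measure the risk attached to a whole configuration by
\[
p(\x)=1\wedge\sum_{|I|=\lceil\delta N\rceil}\ \prod_{i\in I}2u(x_i),
\]
where the sum is over subsets $I$ of $\cco1,N\ccf$. Let $\varepsilon_0\leqslant1$
be such that, for all $\varepsilon\leqslant\varepsilon_0$, the right-hand side of
\eqref{eq:mix} at $t=T$ is at most $\delta$, and
$(2\gamma_\varepsilon)^\delta\leqslant\delta/4$. From now on,
$\varepsilon\leqslant\varepsilon_0$. Then $\gamma_\varepsilon\leqslant\delta$, and
Lemma~\ref{product} gives, for all $\x$, $i$ and $t\geqslant T$,
\begin{equation}\label{eq:return}
\E_\x u(X^i_t)\leqslant\delta,\qquad
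N\,\E_\x p(\X_t)\leqslant N2^N(2\gamma_\varepsilon)^{\delta N}
\leqslant N(\delta/2)^N\leqslant\delta .
\end{equation}

\subsection{Contamination}

The next lemma concerns a single FV process. Let $\tau_1<\tau_2<\cdots$ be the
death times of the whole system, and fix a set $S\subset\cco1,N\ccf$ of
initially contaminated particles. Set $\Gamma_0=S$. If $\tau_k\leqslant T$ and
the label used at time $\tau_k$ belongs to $\Gamma_{k-1}$, let $\Gamma_k$ be
$\Gamma_{k-1}$ together with the dying particle. Otherwise, let
$\Gamma_k=\Gamma_{k-1}$. Finally, write $\Gamma=\bigcup_k\Gamma_k$.

\begin{lem}\label{contamination}
For all $\x\in D^N$ and $S\subset\cco1,N\ccf$,
\[
\E_\x|\Gamma\setminus S|\leqslant4\delta|S|+Np(\x)\one_{S\neq\emptyset}.
\]
\end{lem}

\begin{proof}
If $S$ is empty then so is $\Gamma$, so assume that $S\neq\emptyset$. Call
particle $i$ \emph{exposed} if, during its initial life, it dies by time $T$ or
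satisfies $u_t(X^i_t)>1/2$ for some $t\leqslant T$. Let $M$ be the number of
exposed particles. Along a solution of \eqref{sde}, the process
$u_{t\wedge\tau}(X_{t\wedge\tau})$, $t\leqslant T$, is the conditional
probability of $\{\tau\leqslant T\}$ given the past, and is a continuous
martingale. By Doob's inequality, $i$ is exposed with probability at most
$2u(x_i)$. The initial lives are independent, so a union bound gives
\begin{equation}\label{eq:M}
\PP_\x(M\geqslant\delta N)\leqslant p(\x).
\end{equation}

We reveal each life entirely at its birth. Let $\mathcal F_0$ be generated by
the $B^{i,0}$, and let $\mathcal F_k$ be generated by $\mathcal F_0$ and the
pairs $(J^{i,n},B^{i,n})$ used at the first $k$ deaths. Then $M$ is
$\mathcal F_0$-measurable. Moreover, $\mathcal F_{k-1}$ determines
$\Gamma_{k-1}$, the time $\tau_k$, the particle that dies at that time and the
positions of the others. The pair used at time $\tau_k$ has not been revealed
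yet, so given $\mathcal F_{k-1}$ it consists of a uniform label and an
independent Brownian motion. Consider the events
\begin{align*}
A_k&=\{\tau_k\leqslant T\text{ and the label used at time }\tau_k\text{ is in }\Gamma_{k-1}\},\\
L_k&=\{\tau_k\leqslant T\text{ and the life that starts at time }\tau_k\text{ ends after time }T\}.
\end{align*}
On $\{\tau_k\leqslant T\}$, none of the $N-M$ unexposed particles is dying at
time $\tau_k$. A life started on one of them at that time ends after $T$ with
probability at least $1/2$, by definition of $u_t$. Hence, on this event,
\[
\PP(A_k\mid\mathcal F_{k-1})\leqslant\frac{|\Gamma_{k-1}|}{N-1},\qquad
\PP(L_k\mid\mathcal F_{k-1})\geqslant\frac{N-M}{2(N-1)} .
\]
Both probabilities vanish on $\{\tau_k>T\}$, so in all cases
\begin{equation}\label{eq:race}
(N-M)\,\PP(A_k\mid\mathcal F_{k-1})\leqslant2|\Gamma_{k-1}|\,\PP(L_k\mid\mathcal F_{k-1}).
\end{equation}
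We have $|\Gamma\setminus S|\leqslant\sum_k\one_{A_k}$. We also have
$\sum_k\one_{L_k}\leqslant M$, because only exposed particles die in $[0,T]$, and
each has at most one last death in this interval. Write
$G=\E(|\Gamma\setminus S|\mid\mathcal F_0)$, which is at most $N$. Summing
\eqref{eq:race} over $k$ and conditioning on $\mathcal F_0$, we get
\[
(N-M)\,G\leqslant2\,\E\Big(\sum_k|\Gamma_{k-1}|\one_{L_k}\ \Big|\ \mathcal F_0\Big)
\leqslant2M\,(|S|+G).
\]
On $\{M<\delta N\}$, this gives
$G\leqslant\frac{2\delta}{1-3\delta}|S|\leqslant4\delta|S|$. On the complement
we use $G\leqslant N$ and \eqref{eq:M}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Long time convergence}

Fix $\x,\y\in D^N$ and let $S=\{i,\ x_i\neq y_i\}$. We build two FV processes
$\X$ and $\Y$ on $[0,T]$, started from $\x$ and $\y$. They use the same labels
and the same Brownian motions, except that for $i\in S$ the initial life of
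$Y^i$ is driven by another Brownian motion $\tilde B^{i,0}$.

For $i\in S$, the pair $(B^{i,0},\tilde B^{i,0})$ is chosen as follows. Draw
the states at time $T$ of the killed diffusions issued from $x_i$ and $y_i$ (a
point of $D$, or a cemetery point) according to a maximal coupling. Then draw
each Brownian motion from its conditional law given the corresponding state. Do
this independently for each $i\in S$, and independently of the rest of the
noise. Each system then receives a noise with the right law, so both are FV
processes. Maximal couplings and conditional laws can be chosen measurably in
$(x_i,y_i)$, so the law of $(\X_T,\Y_T)$ defines a Markov kernel on
$D^N\times D^N$.

Let $S'=\{i,\ X^i_T\neq Y^i_T\}$. By Lemma~\ref{mix}, $\delta_xQ_T$ is within
$\delta$ of $(1-u(x))\nu_\infty$ in total variation. Hence the measure
$\delta_{x_i}Q_T\wedge\delta_{y_i}Q_T$ has mass at least
$1-u(x_i)-u(y_i)-2\delta$. This mass is the probability that both initial lives
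last beyond $T$ and are at the same point at time $T$. An initial life is not
affected by the other particles, so
\begin{equation}\label{eq:old}
\PP(i\in S')\leqslant u(x_i)+u(y_i)+2\delta\qquad\text{for }i\in S .
\end{equation}

Now let $\tau_k$, $\Gamma_k$ and $\Gamma$ be defined from $\X$ and $S$. We claim
that, for $i\notin\Gamma_k$, the particles $X^i$ and $Y^i$ have the same
trajectory and the same deaths on $[0,\tau_k\wedge T]$, where $\tau_0=0$. This
is clear for $k=0$. If it holds for $k-1$, then for $i\notin\Gamma_{k-1}$ the
two particles are in the same life, driven by the same Brownian motion. They
stay together until their next death, which is not before $\tau_k$. If it
occurs at $\tau_k\leqslant T$, they use the same label $j$. Either
$j\in\Gamma_{k-1}$, and then $i\in\Gamma_k$, or $j\notin\Gamma_{k-1}$, and then
they land at the same point. This proves the claim. Consequently
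$S'\subset\Gamma$, and Lemma~\ref{contamination} gives
\begin{equation}\label{eq:new}
\E|S'\setminus S|\leqslant4\delta|S|+Np(\x)\one_{\x\neq\y}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Consider the three functions of $(\x,\y)$
\[
H=|S|,\qquad W=\sum_{i\in S}\big(u(x_i)+u(y_i)\big),\qquad R=Np(\x)\one_{\x\neq\y},
\]
and denote by $H',W',R'$ their values at $(\X_T,\Y_T)$. Then
\[
\E H'\leqslant6\delta H+W+R,\qquad
\E W'\leqslant10\delta H+2R,\qquad
\E R'\leqslant\delta H .
\]
The first bound follows from \eqref{eq:old} and \eqref{eq:new}. For the second,
each $i\in S$ contributes at most $2\delta$ on average by \eqref{eq:return},
and each $i\in S'\setminus S$ contributes at most $2$. For the third, if
$\x=\y$ then $\X=\Y$ and $R'=0$. Otherwise $H\geqslant1$, and we use
\eqref{eq:return}.

Set $\mathbf d=H+2W+10R$, so that $H\leqslant\mathbf d\leqslant15N$. Since
$\delta=1/72$,
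\[
\E\,\mathbf d(\X_T,\Y_T)\leqslant36\delta H+W+5R=\tfrac12\,\mathbf d(\x,\y).
\]
Write $t=s+nT$ with $n$ an integer and $0\leqslant s<T$. Start from any coupling
of $\mu P^N_s$ and $\nu P^N_s$, and apply the above kernel $n$ times. We obtain
a coupling $(\X_t,\Y_t)$ of $\mu P^N_t$ and $\nu P^N_t$ such that
\begin{equation}\label{eq:hamming}
\sum_{i=1}^N\PP(X^i_t\neq Y^i_t)\leqslant15N2^{-n}\leqslant30N2^{-t/T}.
\end{equation}
The total variation distance is at most $2\PP(\X_t\neq\Y_t)$, which proves the
first point.

If $\mu$ and $\nu$ are exchangeable, so are $\mu P^N_t$ and $\nu P^N_t$. We may
then apply the same independent uniform permutation to the coordinates of
$\X_t$ and $\Y_t$ without changing their laws. This makes the $N$ terms in
\eqref{eq:hamming} equal, and keeping the first $k$ of them proves the third
point.

Finally, the first point with $\nu=\mu P^N_r$, $r\geqslant0$, shows that
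$(\mu P^N_t)_{t\geqslant0}$ is Cauchy in total variation. Its limit is invariant
and does not depend on $\mu$, so it is the only invariant probability measure.
It is exchangeable because $\mu$ can be taken exchangeable.
\end{proof}

\subsection{Propagation of chaos}

Write $\Phi_t(\mu)=\mu Q_t/\mu Q_t1$ for the law of $X_t$ under $\PP_\mu$
conditioned on $\{\tau>t\}$. We use the following finite time estimate, which
holds as soon as the FV process is well defined.

\begin{prop}[\cite{V14}, Theorem~1 of the arXiv version]\label{finite}
There is a universal constant $C_0$ such that, for all $\x\in D^N$,
$t\geqslant0$ and all measurable $f:D\to[0,1]$,
\[
\E_\x\left|\pi^N(\X_t)(f)-\Phi_t(\pi^N(\x))(f)\right|
\leqslant\frac{C_0}{\sqrt N\ \pi^N(\x)Q_t1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may assume that $0\leqslant f\leqslant1$. Below, $C$ may depend on
$\varepsilon$ and $K$, but not on $N$, $t$, $f$ or $\mu_0$. The set
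$K'=K\cup\{u\leqslant1/2\}$ is a compact subset of $D$. Call $\x$ \emph{good}
if $\pi^N(\x)(K')\geqslant1/4$. By Chebyshev's inequality, $\X_0$ is good with
probability at least $1-4/N$. If $\x$ is not good then $p(\x)=1$. So by
\eqref{eq:return}, the same lower bound holds for $\X_t$ when $t\geqslant T$.

If $\x$ is good, then
$\pi^N(\x)Q_t1\geqslant\pi^N(\x)Q_th/\|h\|_\infty\geqslant e^{-\lambda_0t}/C$,
because $\min_{K'}h>0$. Proposition~\ref{finite} and Lemma~\ref{mix} then give,
for all $t\geqslant0$,
\begin{align}
\E_\x\left|\pi^N(\X_t)(f)-\Phi_t(\pi^N(\x))(f)\right|&\leqslant Ce^{\lambda_0t}/\sqrt N,\label{eq:short}\\
\left|\Phi_t(\pi^N(\x))(f)-\nu_\infty(f)\right|&\leqslant Ce^{-(\lambda_1-\lambda_0)t},\label{eq:long}
\end{align}
the second bound being trivial for $t\leqslant1$. At the time
$s=\ln N/(2\lambda_1)$, both right-hand sides are equal to
$CN^{-\eta_\varepsilon}$, with $\eta_\varepsilon=\frac12(1-\lambda_0/\lambda_1)$.

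For $t\leqslant T+s$, the theorem follows from \eqref{eq:short} applied from
$\X_0$. For $t>T+s$, apply \eqref{eq:short} and \eqref{eq:long} over a duration
$s$ from $\X_{t-s}$, and apply \eqref{eq:long} over a duration $t$ from $\X_0$.
This gives
\[
\E\left|\pi^N(\X_t)(f)-\nu_\infty(f)\right|
+\E\left|\Phi_t(\pi^N(\X_0))(f)-\nu_\infty(f)\right|
\leqslant CN^{-\eta_\varepsilon}+\frac8N ,
\]
and the triangle inequality concludes.
\end{proof}

\section{Establishing Assumption~\ref{A2}}\label{assump}

Let $\varphi_t$ be the flow of $-\na U$. For a fixed Brownian motion, let
$\tau^x$ be the exit time from $D$ of the solution of \eqref{sde} started at
$x$. The hypothesis of the next lemma is Assumption~2 of \cite{JM}. Thus
Theorems~\ref{thm1} and~\ref{thm2} contain the theorems of that paper.

\begin{lem}\label{flow}
Under Assumption~\ref{A1}, suppose that there are $a>c^*$, $T_0>0$ and a
neighborhood $\mathcal N$ of $\varphi_{T_0}(\overline D)$ such that
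$\PP(\exists x\in\mathcal N,\ \tau^x<e^{a/\varepsilon})\to0$ as
$\varepsilon\to0$. Then Assumption~\ref{A2} holds with the same $a$.
\end{lem}

\begin{proof}
Let $K\subset D$ be compact. Since $n\cdot\na U>0$ on $\partial D$, the compact
set $\{\varphi_t(x),\ x\in K,\ 0\leqslant t\leqslant T_0\}$ is contained in $D$.
Moreover, $\varphi_{T_0}(K)$ is a compact subset of the interior of
$\mathcal N$. If $L$ is a Lipschitz constant of $\na U$ on $\overline D$,
Gr\"onwall's lemma gives, under $\PP_x$,
\[
\sup_{t\leqslant T_0\wedge\tau}|X_t-\varphi_t(x)|
\leqslant\sqrt{2\varepsilon}\,e^{LT_0}\sup_{t\leqslant T_0}|B_t| .
\]
Hence $\PP_x(\tau>T_0,\ X_{T_0}\in\mathcal N)\to1$, uniformly over $x\in K$. By
the Markov property at time $T_0$,
\[
\sup_{x\in K}\PP_x(\tau\leqslant t_\varepsilon)
\leqslant o(1)+\sup_{y\in\mathcal N}\PP_y(\tau<t_\varepsilon)
\underset{\varepsilon\to0}{\longrightarrow}0 .\qedhere
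\]
\end{proof}

\begin{rem}
We keep Assumption~\ref{A2} as a hypothesis because, contrary to what is stated
in \cite[Section~1.1]{JM}, it does not follow from Assumption~\ref{A1}, even for
$d=1$. Take an interval on which the successive extreme values of $U$,
endpoints included, are $3,0,6,4,5$. Then $c^*=2<3=\min_{\partial D}U$. Starting
from the upper well, the diffusion exits over a barrier of height $1$, so in a
time $e^{(1+o(1))/\varepsilon}$ with high probability \cite[Chapter~4]{FW}. This
does not affect Theorems~1 and~2 of \cite{JM}, whose hypotheses exclude this
example.
\end{rem}

\end{document}
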